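\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\sw}{\sin^2\theta_{\rm eff}^{\rm lept}}
\newcommand{\as}{\alpha_{\rm s}}
\newcommand{\Gb}{\bar\Gamma}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\n}{{\bf n}}
\newcommand{\lv}{{\bf l}}
\title{\bf The zero of the forward-backward asymmetry in $l^-l^+b$ production at next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{center}{\bf \large Abstract}\end{center}
\small
Parton densities (PDFs) now limit the determination of the weak mixing angle at the LHC. The asymmetry ${\rm A}^b_{\rm FB}$ of $l^-l^+b$ events also suffers from large QCD corrections and from errors in the $b$ charge. We show that the dilepton mass at which it changes sign, about 86.6 GeV, is almost immune to all three effects. Through next-to-leading order (NLO), every QCD correction drops out of this zero except the absorptive part of the axial triangle, whose effect we give in closed form. For a symmetric event selection with $p_T^j>50$ GeV, we prove that it amounts to less than $2.7\times10^{-4}$ in $\sw$ for {\em any} non-negative PDFs. An arbitrary 10\% change of the parton luminosity moves it by at most $1.5\times10^{-5}$, an order of magnitude below present PDF errors. It cancels in the sum of the bottom and charm zeros of kinematically matched samples. Locating the zero costs an estimated factor of about two in statistical error, and we do not project a total error below today's best.

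\normalsize
\section{The definition of the asymmetry and of its zero}

The asymmetry ${\rm A}^b_{\rm FB}$ of Ref.~\cite{AAT} weights each $l^-l^+b$ event with the sign of
\[
\cos\theta_j=\frac{(p^{l^-}-p^{l^+})\cdot p^j}{(p^{l^-}+p^{l^+})\cdot p^j},
\]
reversed for $\bar b$ jets. Pittau, del Aguila and Ametller \cite{PAA} computed it at NLO and found a statistical precision of $1.4\times10^{-3}$ on $\sw$ with 100 fb$^{-1}$ at the LHC. They also found that NLO terms lower it by 35\%, that PDFs move it by about 10\%, and that it scales with $1-2\omega$, where $\omega$ is the probability of a wrong charge. More luminosity does not remove these effects.

Related $Zb$ asymmetries were later studied in Refs.~\cite{Bec,BQ}, and the $Zb$ cross section is now known at NNLO \cite{NNLO}. The best hadron collider values of $\sw$ come from inclusive Drell-Yan data. Their PDF errors are $2.7\times10^{-4}$ (CMS), $2.1\times10^{-4}$ (LHCb) and $1.8\times10^{-4}$ (Tevatron); see the review \cite{SBY}, which also counts $Zb$ production among the future options. Fitting the mass dependence reduces such errors \cite{Bod}, but the mixture of up and down quarks remains an input.

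The closest work to ours is that of Bishara and Qian \cite{BQ}. They observed that at tree level the charge-odd $l^-l^+b\bar b$ cross section is one QCD factor times a known function of the couplings. We determine what happens to this factorization at NLO, and use it to eliminate the QCD factor. The idea of removing hadronic uncertainties by locating the zero of an asymmetry is borrowed from rare $B$ decays \cite{Bur}.

Let $q$ be the dilepton momentum, $M^2=q^2$, and
\begin{equation}
z=1-\frac{M_Z^2}{M^2},\qquad \Gb=\frac{\Gamma_Z}{M_Z},\qquad
\chi=\frac{\kappa}{z+i\Gb},\qquad
z_f=-\frac{2\kappa\,v_lv_f}{Q_lQ_f}.
\label{def}
\end{equation}
Here $a_f=I_3^f$, $v_f=I_3^f-2Q_f\sin^2\theta$, $\kappa=1/\sin^22\theta$, and $\chi/\kappa$ is the ratio of the $Z$ and photon propagators. We use collinear factorization, unpolarized beams, massless leptons, five massless quarks, and lowest order in the electroweak couplings.

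Let $\Delta(z)$ be ${\rm d}\sigma/{\rm d}z$ with each event weighted by an infrared safe product $w\tau$ of a lepton weight and a tag response. We assume:
\begin{enumerate}
\item[(i)] Under exchange of the lepton momenta, $w$ is odd, while $\tau$ and the cuts are even.
\item[(ii)] Under $b\leftrightarrow\bar b$ at fixed momenta, $\tau$ is odd, while $w$ and the cuts are even. In particular, $\tau=0$ without a final $b$ or $\bar b$.
\item[(iii)] The weights and cuts are invariant under reflection in a plane containing the beams.
\item[(iv)] The $b$ and $\bar b$ densities are equal.
\end{enumerate}
The numerator of ${\rm A}^b_{\rm FB}$ has $w={\rm sign}\cos\theta_j$ and $\tau=\pm\epsilon(1-2\omega)$. The efficiency $\epsilon$ and the rate $\omega$ may be unknown functions of the jet kinematics.

Let $\lv$ and $\n_3$ be the directions of $l^-$ and of the jet in the dilepton rest frame. We call a selection {\em symmetric} if, on Born events with a $b$ jet and with all cuts included,
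\begin{equation}
\int{\rm d}\Omega_\lv\;w\,\tau\;\lv=-k\,\n_3 ,
\label{sym}
\end{equation}
where $k\ge0$ is even in the jet rapidity $y^*$ in the $l^-l^+j$ rest frame, at fixed parton momentum fractions. With full acceptance and a rapidity independent tag, ${\rm A}^b_{\rm FB}$ is symmetric. Lepton cuts can be compensated event by event with $w=-\lv\cdot I^{-1}\n_3$, where $I_{ij}$ is the integral of $l_il_j$ over the accepted directions. The other cuts are then applied both to the event and to its image under $y^*\to-y^*$.

The next section proves three statements.

\medskip\noindent{\bf A.} Under (i)--(iv), the Born zero of $\Delta$ at $z_b$ moves at NLO to
\begin{equation}
z_0^b=z_b-\frac{\as}{2}\,\Gb\,\rho_b+{\cal O}(\as^2).
\label{main}
\end{equation}
The number $\rho_b$ is the ratio (\ref{rho}) of two Born-level integrals, whose denominator we assume to be nonzero.

\medskip\noindent{\bf B.} For a symmetric selection with $p_T^j\ge0.553\,M$ and any non-negative PDFs, $0<\rho_b<1$. If the parton luminosity times $k$ is multiplied by any function, even in $y^*$, with values in $[1-\eta,1+\eta]$ and $\eta<1$, then
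\begin{equation}
|\delta\rho_b|\le\frac{\eta}{2(1-\eta)}.
\label{var}
\end{equation}

\medskip\noindent{\bf C.} A and B also hold for a charm tag, with the opposite sign of the correction. If two symmetric samples are weighted to have the same Born distribution of $\Delta$ in $p_T^j/M$ and $p^j\cdot q/M^2$ near their zeros, then
\begin{equation}
z_0^b+z_0^c=z_b+z_c+{\cal O}(\as^2)
\label{sum}
\end{equation}
for all PDFs.

\section{The NLO corrections}

\paragraph{Couplings.} Let $V^f_\mu$ and $A^f_\mu$ be the QCD amplitudes of the currents $J_L+J_R$ and $J_L-J_R$ of flavour $f$. For left- or right-handed leptons ($\lambda=\pm1$) with current $L_\lambda$, the amplitude is proportional to
\[
L_\lambda^\mu\sum_f\left[(Q_lQ_f+g_\lambda v_f\chi)V^f_\mu+g_\lambda a_f\chi A^f_\mu\right],
\qquad g_\lambda=v_l+\lambda a_l .
\]
Write $L_\lambda^\mu L_\lambda^{\nu*}=S^{\mu\nu}+\lambda E^{\mu\nu}$. The tensor $S$ is even in the lepton momenta, so it drops out by (i). The tensor $E^{\mu\nu}\propto i\varepsilon^{\mu\nu\alpha\beta}p^{l^-}_\alpha p^{l^+}_\beta$ is Hermitian. As QCD conserves parity, its spin-summed contractions with $VV^*$ and $AA^*$ are odd under reflection and drop out by (iii). There remain
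\[
H_f=\sum_{f'}a_{f'}\left\langle E^{\mu\nu}A^{f'}_\mu V^{f*}_\nu\right\rangle .
\]
The brackets denote the sum over states and the integral at fixed $M$, including flux, PDFs, cuts and $w\tau$. With $\sum\lambda g_\lambda=2a_l$ and $\sum\lambda g_\lambda^2=4v_la_l$ we obtain, to all orders in QCD,
\begin{align}
\Delta&\propto\sum_f{\rm Re}\left[\left(Q_lQ_f\chi+2v_lv_f|\chi|^2\right)H_f\right]\nonumber\\
&=\frac{\kappa Q_l}{z^2+\Gb^2}\sum_fQ_f\left[(z-z_f)\,{\rm Re}H_f+\Gb\,{\rm Im}H_f\right].
\label{master}
\end{align}
Apart from the phase of $H_f$, the zero of each term is fixed by the flavour that carries the {\em vector} current. This matters in $q\bar q\to l^-l^+b\bar b$ and $qb\to l^-l^+qb$. There, emission from the light quark interferes with emission from the $b$ and does contribute to $\Delta$.

\paragraph{Only $H_b$ survives.} We use charge conjugation on cut diagrams, as is done for heavy quark asymmetries \cite{KR}. After summing over initial and final spins and colours, every quark line of a squared amplitude is a closed loop.

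A term of $H_f$ with $f\ne b$ contains an $f$ loop, which carries the vector current. By (ii) it also contains a $b$ loop. Each loop needs at least two gluon vertices: with none the scattering is disconnected, and with one the colour trace vanishes. There is thus no such term at ${\cal O}(\as)$. At ${\cal O}(\as^2)$ there are exactly two loops, with two gluon vertices each.

Now reverse the $b$ loop. This gives the corresponding term for $b\leftrightarrow\bar b$ at the same momenta. Each of the two gluon vertices contributes a factor $-1$, an axial vertex contributes $+1$, and ${\rm Tr}\,t^at^b$ is symmetric. The two terms are therefore equal, and they cancel by (ii) and (iv). The collinear counterterms with $\tau\neq0$ are built from the Born processes $gb\to l^-l^+b$ and $g\bar b\to l^-l^+\bar b$, so they have $f=b$. Hence $H_{f\ne b}={\cal O}(\as^3)$, whereas $H_b={\cal O}(\as)$, and Eq.~(\ref{master}) gives
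\begin{equation}
z_0^b=z_b-\Gb\,\frac{{\rm Im}H_b}{{\rm Re}H_b}+{\cal O}(\as^2).
\label{phase}
\end{equation}

\paragraph{Only the triangle has a phase.} In a tree-level term the Dirac traces contain a single $\gamma_5$. Its factor $i$ combines with that in $E^{\mu\nu}$, so the Born term, all real emission and the counterterms are real. In virtual terms with the current on the open quark line, helicity conservation gives $A^b=hV^b$, with $h=\pm1$ for a left- or right-handed quark. These terms add up to $a_b\sum_h h\langle E^{\mu\nu}V_\mu V_\nu^*\rangle$, which is real because $E$ is Hermitian.

This leaves the closed quark triangle with two gluons. Its vector part vanishes by Furry's theorem, and its axial part cancels within the first two generations. The top loop is real for $M<2m_t$. Thus ${\rm Im}H_b$ comes from the $b$ loop alone.

\paragraph{Evaluation.} For $b(p_1)\,g(p_2,\varepsilon)\to b(p_3)\,l^-l^+$ set $M=1$ and define
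\begin{gather*}
T=-(p_1-q)^2,\qquad U=-(p_1-p_3)^2,\qquad s=(p_1+p_2)^2=1+T+U,\\
x_i=2p_i\cdot q:\qquad x_1=1+T,\qquad x_2=1+U,\qquad x_3=T+U\equiv x .
\end{gather*}
The directions $\n_i$ of the $p_i$ in the dilepton rest frame satisfy
\begin{equation}
1-\n_1\!\cdot\n_2=\frac{2s}{x_1x_2},\qquad
1-\n_1\!\cdot\n_3=\frac{2U}{x_1x_3},\qquad
1-\n_2\!\cdot\n_3=\frac{2T}{x_2x_3}.
\label{ang}
\end{equation}
With one gluon on shell and conserved currents, the triangle has a single, well known form factor \cite{Tri}. Its projections on the Drell-Yan angular coefficients are given in Ref.~\cite{Cam}. Omitting $g_{\rm s}t^a$, the tree amplitude is ${\cal M}_0$, and the $b$ loop adds $h\,a_b{\cal M}_\triangle$ to $\sum a_{f'}L\cdot A^{f'}$, where
\begin{gather}
{\cal M}_0=-\bar u_3\left[\frac{\sla L(\sla p_1+\sla p_2)\sla\varepsilon}{s}
-\frac{\sla\varepsilon(\sla p_3-\sla p_2)\sla L}{T}\right]u_1,\qquad
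{\cal M}_\triangle=\frac{\as}{4\pi}F\;\bar u_3\{\sla L,\sla p_2\sla\varepsilon\}u_1,\nonumber\\
F=2\int_0^1\frac{y\,{\rm d}y}{1-yx_2+i0},\qquad {\rm Im}F=-\frac{2\pi}{x_2^2}.
\label{tri}
\end{gather}

The sign and normalization can be checked at $p_2\to0$, where $F=1$ and the gluon is a constant field. Define $G$ by $\{\gamma^\alpha,\sla p_2\sla\varepsilon\}=2G^{\alpha\beta}\gamma_\beta\gamma_5$. The field adds $-ip_\alpha G^{\alpha\beta}\gamma_\beta\gamma_5/p^4$ to the quark propagator. Insert this in the two-point function $i\Pi^{\mu\nu}$ with vertices $i\gamma^\mu$ and $-ia_b\gamma^\nu\gamma_5$, and fix the polynomial term by $q_\mu\Pi^{\mu\nu}=0$:
\[
\Pi^{\mu\nu}=\frac{a_b}{4\pi^2}\left[G^{\mu\nu}-\frac{q_\alpha G^{\alpha\mu}q^\nu+q_\alpha G^{\alpha\nu}q^\mu}{q^2}\right].
\]
Only the first term survives contraction with $\frac12g_{\rm s}^2\,\bar u_3\gamma_\mu u_1L_\nu$, and it gives $h\,a_b{\cal M}_\triangle$.

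Take a left-handed quark and lepton. For one gluon helicity we can choose $\sla\varepsilon u_1=0$, and for the other $\bar u_3\sla\varepsilon=0$. In each case one term of ${\cal M}_0$ and one of ${\cal M}_\triangle$ survive. Up to a common normalization of $|{\cal M}_0|^2$, the two cases give
\begin{align*}
|{\cal M}_0|^2&=\frac{x_1^2(1+\n_1\!\cdot\lv)^2}{sT},&
\frac{{\cal M}_\triangle}{{\cal M}_0}&=\frac{\as}{4\pi}F\,T\,\frac{\langle1|p_2|l^-]}{\langle1|q|l^-]},\\
|{\cal M}_0|^2&=\frac{x_3^2(1-\n_3\!\cdot\lv)^2}{sT},&
\frac{{\cal M}_\triangle}{{\cal M}_0}&=-\frac{\as}{4\pi}F\,s\,\frac{\langle l^+|p_2|3]}{\langle l^+|q|3]}.
\end{align*}
Reversing all helicities conjugates the spinor ratios but not $F$, so only their real parts enter. Multiplying numerator and denominator by $\langle l^-|q|1]$ and taking traces,
\[
{\rm Re}\frac{\langle1|p_2|l^-]}{\langle1|q|l^-]}
=\frac{x_2}{2}\,\frac{1-\n_1\!\cdot\n_2+(\n_1-\n_2)\cdot\lv}{1+\n_1\!\cdot\lv}.
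\]
The second ratio follows from $\n_1\to\n_3$ and $\lv\to-\lv$. Reversing only the lepton helicity sends $\lv\to-\lv$, so $H_b$ contains the part of $({\cal M}_0+{\cal M}_\triangle){\cal M}_0^*$ that is odd in $\lv$. The $\bar b$ channel contributes equally. Using Eq.~(\ref{ang}), this odd part is $\lv\cdot({\bf B}+\frac{\as}{4\pi}F\,{\bf W})$, with
\[
{\bf B}=\frac{2(x_1^2\n_1-x_3^2\n_3)}{sT},\qquad
{\bf W}=\sum_{i=1,3}x_i\left[\n_i+\frac{\n_i-\n_2}{1-\n_i\!\cdot\n_2}\right].
\]
Equations (\ref{phase}) and (\ref{tri}) now prove A, with
\begin{equation}
\rho_b=-\frac{\langle\,\lv\cdot{\bf W}/x_2^2\,\rangle}{\langle\,\lv\cdot{\bf B}\,\rangle}\bigg|_{z=z_b}.
\label{rho}
\end{equation}

\paragraph{The bound.} For a symmetric selection, Eq.~(\ref{sym}) replaces $\lv$ by $-\n_3$. From Eq.~(\ref{ang}),
\[
-\n_3\!\cdot{\bf B}=\frac{2}{sT}\left(x^2-x_1^2+\frac{2Ux_1}{x}\right),\qquad
\n_3\!\cdot{\bf W}=\frac{2(x^2+T^2+T-U)}{x}.
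\]
The map $y^*\to-y^*$ exchanges $T$ and $U$ and leaves the PDFs unchanged, so we may add to each integrand its image. Put $\xi=TU/x^2\le\frac14$ and $r=TU/s=(p_T^j/M)^2$. The denominator and numerator of Eq.~(\ref{rho}) then have the integrands $2x\,{\cal D}/(sTU)$ and $2x\,{\cal N}/(s+TU)^2$, where
\begin{align*}
{\cal D}&=x^2+1-\xi(x^2+2x+4),\\
{\cal N}&=2x^2+5x+5-2\xi(3x^2+5x+5)+2\xi^2x^2 .
\end{align*}
Since $r\le x^2/[4(1+x)]$, the cut $r\ge0.553^2$ implies $x\ge15/8$. Both ${\cal D}$ and ${\cal N}$ decrease with $\xi$, so ${\cal D}\ge x(3x-2)/4>0$ and ${\cal N}\ge5(x+2)^2/8>0$. Therefore $\rho_b$ is the average, in a positive measure, of
\begin{equation}
R=\frac{r}{(1+r)^2}\,\frac{\cal N}{\cal D}>0 .
\end{equation}

It remains to show that $R<1$. As ${\cal N}$ is convex and ${\cal D}$ is linear in $\xi$, their ratio is at most the larger of its values at $\xi=0$ and $\xi=\frac14$,
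\[
f_0=\frac{2x^2+5x+5}{x^2+1},\qquad f_1=\frac{5(x+2)^2}{2x(3x-2)} .
\]
Both decrease with $x$. For $x\ge3$ they are at most $3.8$, and $r/(1+r)^2\le\frac14$ gives $R<1$. For $x\le3$ we have $r/(1+r)^2\le m(x)=4x^2(1+x)/(x+2)^4$, an increasing function. The inequality $mf_1<1$ is equivalent to $3x^3-6x-8>0$, which holds for $x\ge15/8$. For $mf_0$ we split the range at $x=12/5$:
\[
m(\tfrac{12}{5})\,f_0(\tfrac{15}{8})<0.992,\qquad m(3)\,f_0(\tfrac{12}{5})<0.973 .
\]
Hence $0<\rho_b<1$. Multiplying the measure by $1+\delta$ changes $\rho_b$ by $\overline{(R-\rho_b)\delta}/(1+\bar\delta)$, where bars denote averages. A variable in $[0,1]$ has mean absolute deviation at most $\frac12$, which gives Eq.~(\ref{var}) and proves B.

\paragraph{Charm.} The argument is the same with $c$ in place of $b$ in (ii) and (iv). The tree term now carries $a_c=-a_b$, while the uncancelled loop still carries $a_b$. Thus $z_0^c=z_c+\frac{\as}{2}\Gb\rho_c$ at NLO. Since $R$ depends only on $r$ and $x$, matched samples have $\rho_c=\rho_b$, which proves C. The matching weights can be taken from data, because an ${\cal O}(\as)$ error in them enters Eq.~(\ref{sum}) at ${\cal O}(\as^2)$. Bottom and charm asymmetries were combined for a similar purpose, in dijet events, in Ref.~\cite{GHP}.

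\section{Numerical results and conclusions}

All numbers below follow from the formulas of this paper and from published inputs; no simulation was run. We take $\sin^2\theta=0.2315$, $M_Z=91.1876$ GeV, $\Gb=0.02736$ and $\as=0.118$. The factor $\kappa=1.405$ is held fixed, since it can be expressed through $G_F$, $M_Z$ and $\alpha(M_Z)$.

Table \ref{t1} gives the two zeros. The cut $p_T^j>50$ GeV of Ref.~\cite{PAA} satisfies $p_T^j\ge0.553\,M$ at both. With no knowledge of the PDFs at all, the NLO bottom zero fixes $\sw$ within a band of half-width $1.3\times10^{-4}$. If the luminosity is known pointwise to 10\%, Eq.~(\ref{var}) reduces this to $1.5\times10^{-5}$. The same bound covers a 10\% error in the $p_T$ dependence of the tag. Its overall normalization cancels exactly.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
Tag & $z_f$ & $M$ (GeV) & ${\rm d}z_f/{\rm d}\sin^2\theta$ & \multicolumn{2}{c|}{NLO shift}\\
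 & & & & in $M$ & in $\sin^2\theta$\\ \hline\hline
$b$ & $-0.1078$ & 86.64 & 6.04 & $-63\,\rho_b$ MeV & $2.7\times10^{-4}\rho_b$\\
$c$ & $-0.0298$ & 89.86 & 1.82 & $+70\,\rho_c$ MeV & $8.9\times10^{-4}\rho_c$\\
$b+c$ & $-0.1377$ & -- & 7.86 & -- & 0\\ \hline
\end{tabular}
\end{center}
\caption{\label{t1}\small The Born zeros and their NLO shifts. The last column is the size of the equivalent change of the mixing angle. The last row refers to matched samples.}
\end{table}

In practice the zero must be found from a finite mass window. Write the observed asymmetry as
\[
{\rm A}(z)={\rm A}'\,(z-z_0)\left[1+g_1(z-z_0)+g_2(z-z_0)^2+\dots\right],
\]
and fit a polynomial of degree $n$ to the signs $\pm1$ of the $N$ events by least squares. The zero of the fit needs no knowledge of ${\rm A}'$ or of $g_1,\dots,g_{n-1}$.

Let $P_k$ be the monic orthogonal polynomials of the normalized $z$ spectrum, with squared norms $h_k$. For ${\rm A}^2\ll1$ and large $N$, their fitted coefficients are uncorrelated and have variances $1/(Nh_k)$. Therefore
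\begin{equation}
\delta z_0=\frac{C_n}{|{\rm A}'|\sqrt N},\qquad C_n^2=\sum_{k=0}^n\frac{P_k(z_0)^2}{h_k}.
\end{equation}
The fit maps $(z-z_0)^{n+1}$ to $(z-z_0)^{n+1}-P_{n+1}(z)$. The first omitted term thus moves the zero by $g_nP_{n+1}(z_0)$, to first order in $g_n$. The usual integrated asymmetry is the case $n=0$, with ${\rm A}'$ taken from theory and $g_0$ its relative error.

For an estimate we take a spectrum proportional to $1/(z^2+\Gb^2)$ for $75<M<105$ GeV. The recurrence $P_{k+1}=(z-\alpha_k)P_k-\beta_kP_{k-1}$, with $h_k=\beta_1\cdots\beta_k$, then has
\begin{align*}
\alpha_{0,1,2,3}&=-0.0061,\ -0.1188,\ -0.1166,\ -0.1164,\\
\beta_{1,2,3}&=0.00588,\ 0.0425,\ 0.0348 .
\end{align*}
We normalize $n=0$ to the NLO precision of Ref.~\cite{PAA}, divided by $\sqrt{120}$ for 3 ab$^{-1}$, two lepton flavours and both $b$ charges. The outcome is Table \ref{t2}.

\begin{table}[ht]
\begin{center}
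\begin{tabular}{|l||c|c|c|}
\hline
Method & $C_n$ & $\delta\sw$ (stat.) & Shift per unit $g_n$\\ \hline\hline
Integrated ${\rm A}^b_{\rm FB}$ & 1 & $1.3\times10^{-4}$ & $1.7\times10^{-2}$\\
Zero, $n=1$ & 1.66 & $2.1\times10^{-4}$ & $1.2\times10^{-3}$\\
Zero, $n=2$ & 1.72 & $2.2\times10^{-4}$ & $7.1\times10^{-4}$\\
Zero, $n=3$ & 2.25 & $2.9\times10^{-4}$ & $4.6\times10^{-5}$\\ \hline
\end{tabular}
\end{center}
\caption{\label{t2}\small Estimates for one LHC experiment with 3 ab$^{-1}$, a perfect $b$ tag and the cuts of Ref.~\cite{PAA}. Backgrounds and any loss from making the selection symmetric are not included. The last column is in units of $\sw$.}
\end{table}

By the first row, the NLO correction and the PDF variation found in Ref.~\cite{PAA} correspond to $6\times10^{-3}$ and $1.7\times10^{-3}$ in $\sw$. The bounds for the zero are smaller by factors of about 20 and 100. In a cubic fit, even an error of order one on $g_3$ costs only $5\times10^{-5}$.

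A real tag divides the statistical errors by $\sqrt\epsilon\,(1-2\omega)$. Ref.~\cite{BQ} takes $\epsilon=0.85$, with $\omega=0.35$ for present charge tagging and $\omega=0.20$ for an improved one. For two experiments and $n=2$ these give $5.6\times10^{-4}$ and $2.8\times10^{-4}$. This does not beat the total CMS error, which is between $2.4$ and $3.5\times10^{-4}$ depending on the PDF set \cite{SBY}. The gain is in the QCD and PDF dependence.

The zero can also be read as a measurement of $v_b$, because $z_b\propto v_lv_b$ does not involve $a_b$. With the improved tag its statistical error is 1.6\%. Adding 0.9\% for $v_l$, from SLD, the Tevatron and CMS, gives 1.8\% before backgrounds. The LEP and SLD value $v_b=-0.3220\pm0.0077$ \cite{LEP} has a 2.4\% error and lies 6\% from the Standard Model.

Three kinds of effect lie outside our proof.
\begin{itemize}
\item We have not computed the NNLO terms. They correct the shift itself, which would grow by about 50\% if the NLO value of ${\rm Re}H_b$ implied by Ref.~\cite{PAA} were used in Eq.~(\ref{phase}). They also let up-type vector currents contribute, through three-gluon exchange and unequal $b$ and $\bar b$ densities. A total theory error of $10^{-4}$ is therefore not established.
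\item Electroweak corrections and photon radiation must be included in a measurement. A change of $10^{-4}$ in $\sw$ moves the bottom zero by only 24 MeV.
\item Mistagged charm jets and a charge bias of the tag violate (ii). By Eq.~(\ref{master}), an up-type fraction $\zeta$ of $\sum Q_f{\rm Re}H_f$ shifts $\sw$ by $1.3\times10^{-2}\zeta$, so $\zeta$ must be known to better than 0.01. Mistagged $d$ and $s$ jets share the Born zero of the $b$. The $t\bar t$ background can be subtracted with $e\mu$ events \cite{BQ}, but it will raise $C_n$, because the fit relies on the tails of the resonance.
\end{itemize}

In conclusion, the large NLO corrections to ${\rm A}^b_{\rm FB}$ change its slope and almost leave its zero in place. The whole displacement at this order is given by Eqs.~(\ref{main}) and (\ref{rho}). For symmetric selections it is bounded independently of the proton structure, and it cancels between matched bottom and charm samples.

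\end{document}
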